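\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{natbib} \bibpunct{(}{)}{;}{a}{}{,}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ASE}{\operatorname{ASE}}
\newcommand{\tti}{2,\infty}
\newcommand{\Xhat}{\hat{X}}
\newcommand{\Xopt}{\mathring{X}}
\newcommand{\what}{\hat{w}}
\newcommand{\wopt}{\mathring{w}}
\newcommand{\sopt}{\mathring{\sigma}}
\newcommand{\rhohat}{\hat{\rho}}

\begin{document}

\title{A short proof of latent position recovery from multiple networks with unknown edge distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When several networks have the same expectation but different noise levels, it is natural to average them with weights inversely proportional to their estimated variances. Levin, Lodhia and Levina showed that, for sub-gamma edges, the spectral embedding of this average recovers the latent positions at the rate attained with known optimal weights. We give a short proof from one matrix identity, scalar concentration and the Cauchy--Schwarz inequality. The proof needs fewer hypotheses than the original and removes the condition number from the bound. We also settle a discrepancy of logarithmic factors between the original statement and its proof: the stated bound always holds if the rank $d$ is replaced by $\max\{d,\log n\}$, where $n$ is the number of vertices, and without this change it can fail whenever $d=o(\log n)$.
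\end{abstract}

\section{Introduction}
\label{sec:intro}

A brain imaging study typically produces one weighted network per subject, all on the same set of regions. The subjects may share a mean connectivity pattern even though the quality of their scans varies widely. An estimate of this pattern should discount the noisier networks, and it has to learn from the data which ones these are.

\citet{LLL}, henceforth LLL, analyzed a procedure of this kind. It estimates the noise level of each network from the residuals of a low-rank fit, averages the networks with inverse-variance weights, and embeds the average spectrally. Their Theorem~1 bounds the largest row-wise error of the embedding for fixed weights. Their main result, Theorem~3, shows that the estimated weights achieve the same bound as the best fixed weights. (All statements and numbers that we quote from LLL are those of the arXiv version.) Its proof uses two lemmas and eight auxiliary propositions. These involve a six-term expansion of the error, the Davis--Kahan theorem, three approximate commutation relations, the matrix Bernstein inequality of \citet{Tropp} and a moment count over set partitions.

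In this paper, we prove both theorems in three short steps. First, an exact two-term identity bounds the embedding error in terms of a single norm of the noise, without comparing sample and population eigenvectors. Second, one net argument controls that norm for every fixed weighted average. Third, each estimated weight is within relative error $N^{-1/2}$ of a deterministic weight, where $N$ is the number of networks. By Cauchy--Schwarz, errors of that size at most double the noise bound, however they depend on the data. Beyond basic linear algebra, we use only the textbook facts in Appendix~\ref{apx:facts}.

The bound printed in Theorem~3 of LLL omits logarithmic factors that are present in its proof. We show that the printed bound is false for small rank. Our result implies the bound with the logarithmic factors for every rank, and the printed bound whenever the rank is at least of order $\log n$.

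Several earlier works bear on the argument. The expansion in LLL descends from \citet{Lyzinski} and \citet{Omnibus}, and it remains in use for sub-gamma networks \citep[e.g.,][]{HayesLevin}. The work closest to our first step is that of \citet{LiuWangWang}, who study a single matrix with sub-Gaussian noise. They handle the error inside the signal space by a polar decomposition and a perturbation bound for matrix square roots, and we use the same two tools. For the remaining terms they use a $\sin\Theta$ bound and local laws, which give finer results than ours for delocalized signals. Here the one-line estimate~\eqref{eq:RU} takes the place of those arguments. The square root bound is classical \citep{vanHemmenAndo,Schmitt}, and we include its proof. Our second step borrows the division into light and heavy coefficients due to Kahn and Szemer\'edi \citep{FKS}. The deterministic weights in the third step already appear as an intermediate quantity in LLL. We know of no proof of the estimated-weights theorem other than theirs.

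Section~\ref{sec:setup} describes the model. Section~\ref{sec:fixed} treats fixed weights, and Section~\ref{sec:estimate} treats estimated weights and states the main theorem. Section~\ref{sec:discussion} is a brief discussion. Complete proofs are in Appendix~\ref{apx:proofs}.

\section{Problem Setup and Notation}
\label{sec:setup}

Let $n\ge3$, and let $A^{(1)},\dots,A^{(N)}\in\R^{n\times n}$ be symmetric random matrices whose common expectation $P$ is positive semidefinite of rank $d\ge1$. Put $E^{(s)}=A^{(s)}-P$. We assume that the variables $\{E^{(s)}_{ij}: s\in[N],\ i\le j\}$ are independent and that $E^{(s)}_{ij}$ is $(\nu_s,b_s)$-sub-gamma (see Appendix~\ref{apx:facts}). Set $v_s=\nu_s+b_s^2>0$. Weights are always nonnegative and sum to one, and for weights $w$ we write
\[
\sigma(w)=\Big(\sum_{s=1}^N w_s^2v_s\Big)^{1/2}.
\]

The spectral norm of $M$ is $\|M\|$, and $\|M\|_{\tti}$ is the largest Euclidean norm of a row. Thus $\|M\|_{\tti}\le\|M\|$ and $\|MB\|_{\tti}\le\|M\|_{\tti}\|B\|$. The letters $C$ and $c$ denote sufficiently large and sufficiently small positive absolute constants, and $\min_V$ ranges over orthogonal $d\times d$ matrices. In asymptotic statements, every parameter may vary with $n$.

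Write $P=USU^T$, where $U\in\R^{n\times d}$ has orthonormal columns and $S$ is diagonal with smallest diagonal entry $\lambda=\lambda_d(P)>0$. The latent positions are the rows of $X=US^{1/2}$. Any other $n\times d$ factor of $P$ differs from $X$ by an orthogonal matrix, which does not affect our statements.

The rank-$d$ truncation $T(A)$ of a symmetric matrix $A$ keeps the $d$ largest eigenvalues and sets the others to zero. If $T(A)=U_AS_AU_A^T$ and the retained eigenvalues are nonnegative, the adjacency spectral embedding is $\ASE(A,d)=U_AS_A^{1/2}$. By Weyl's inequality, the $n-d$ discarded eigenvalues have magnitude at most $\|A-P\|$, so
\begin{equation}\label{eq:weyl}
\|A-T(A)\|\le\|A-P\|.
\end{equation}
This inequality, and everything below, also holds if eigenvalues are ranked by magnitude.

\section{Theoretical Results for Fixed Weights}
\label{sec:fixed}

\subsection{A deterministic bound}

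We begin with a perturbation bound in the spirit of Lemma~1 of LLL. Unlike that result, it involves neither $d$ nor the condition number $\kappa(P)=\lambda_1(P)/\lambda$.

\begin{lemma}\label{lem:perturb}
Let $A=P+E$ be symmetric, with $\|E\|\le\lambda/4$. Then
\[
\min_V\|\ASE(A,d)-XV\|_{\tti}
\le\frac{8}{\sqrt\lambda}\left(\|EU\|_{\tti}+\|U^TEU\|+\frac{\|E\|^2}{\lambda}\right).
\]
\end{lemma}

\subsection{Concentration of a weighted average}

We collect the three quantities in Lemma~\ref{lem:perturb} into one norm,
\[
\|E\|_U=\max\left\{\frac{\|EU\|_{\tti}}{\sqrt{d+\log n}},\
\frac{\|U^TEU\|}{\sqrt{d+\log n}},\ \frac{\|E\|}{\sqrt n}\right\}.
\]

\begin{lemma}\label{lem:conc}
There is an absolute constant $C_0$ such that, for any non-random weights $w$, with probability at least $1-4n^{-4}$,
\[
\Big\|\sum_{s=1}^N w_sE^{(s)}\Big\|_U\le C_0\,\sigma(w)\sqrt{\log n}.
\]
\end{lemma}

All of our error bounds are expressed through the rate
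\[
r(\sigma)=\frac{\sigma\sqrt{(d+\log n)\log n}}{\lambda^{1/2}}+\frac{\sigma^2n\log n}{\lambda^{3/2}}.
\]
Whenever $\sigma\sqrt{n\log n}\le c\lambda$, Lemma~\ref{lem:perturb} gives the deterministic implication
\begin{equation}\label{eq:implication}
\|A-P\|_U\le2C_0\,\sigma\sqrt{\log n}
\quad\Longrightarrow\quad
\min_V\|\ASE(A,d)-XV\|_{\tti}\le C\,r(\sigma).
\end{equation}
Together with Lemma~\ref{lem:conc}, this proves the following.

\begin{theorem}\label{thm:fixed}
Let $w$ be non-random weights with $\sigma(w)\sqrt{n\log n}\le c\lambda$. With probability at least $1-4n^{-4}$,
\[
\min_V\Big\|\ASE\Big(\sum_{s=1}^N w_sA^{(s)},d\Big)-XV\Big\|_{\tti}\le C\,r(\sigma(w)).
\]
\end{theorem}

This contains Theorem~1 of LLL, which, with $\sigma=\sigma(w)$, assumes $\sigma\sqrt n\log n=o(\lambda)$ and gives the larger bound
\begin{equation}\label{eq:LLLrate}
\frac{Cd\,\sigma\log n}{\lambda^{1/2}}+\frac{Cd\,\kappa(P)\,\sigma^2n\log^2n}{\lambda^{3/2}}.
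\end{equation}

\subsection{Optimal weights}

By Cauchy--Schwarz, the minimizer and the minimum of $\sigma(w)$ are
\[
\wopt_s=\frac{v_s^{-1}}{\sum_tv_t^{-1}},\qquad
\sopt=\sigma(\wopt)=\Big(\sum_{s=1}^Nv_s^{-1}\Big)^{-1/2}.
\]
Our benchmark is therefore $\Xopt=\ASE(\sum_s\wopt_sA^{(s)},d)$.

\section{Estimating the Weights}
\label{sec:estimate}

Let $q(M)=\sum_{i\le j}M_{ij}^2$. The estimator of LLL is defined by
\[
\rhohat_s=\frac{q\big(A^{(s)}-T(A^{(s)})\big)}{16n(n+1)},\qquad
\what_s=\frac{\rhohat_s^{-1}}{\sum_t\rhohat_t^{-1}},\qquad
\Xhat=\ASE\Big(\sum_{s=1}^N\what_sA^{(s)},d\Big).
\]
The corresponding population quantities are
\[
\tau_s=\frac{\E\,q(E^{(s)})}{16n(n+1)},\qquad
u_s=\frac{\tau_s^{-1}}{\sum_t\tau_t^{-1}},\qquad
K=\max_{s\in[N]}\frac{v_s}{\tau_s}.
\]
We take $\tau_s>0$, as the hypotheses of LLL require. Each entry of $E^{(s)}$ has variance at most $\nu_s$, so $\tau_s\le v_s$ and $K\ge1$.

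\begin{lemma}\label{lem:variance}
For each $s\in[N]$, with probability at least $1-5n^{-4}$,
\[
\|E^{(s)}\|_U\le C_0\sqrt{v_s\log n}
\qquad\text{and}\qquad
|\rhohat_s-\tau_s|\le\frac{Cv_sd\log^3n}{n}.
\]
\end{lemma}

The estimated weights thus approximate $u$, which need not equal $\wopt$. We therefore center the analysis at $u$.

\begin{theorem}\label{thm:estimated}
Suppose that
\begin{equation}\label{eq:hyp}
\sigma(u)\sqrt{n\log n}\le c\lambda
\qquad\text{and}\qquad
Kd\sqrt N\log^3n\le cn.
\end{equation}
Then $\min_V\|\Xhat-XV\|_{\tti}\le C\,r(\sigma(u))$ with probability at least $1-9n^{-2}$.
\end{theorem}

The main theorem of LLL now follows by comparing the two numbers $\sigma(u)$ and $\sopt$.

\begin{theorem}\label{thm:main}
Suppose that, as $n\to\infty$,
\begin{align}
\sopt^2&=o\left(\frac{\lambda^2}{n\log^2n}\right),\label{eq:H1}\\
K\Big(\sum_{s=1}^N\frac{u_s}{\wopt_s}\Big)^{1/2}
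&=O\left(\frac{\sqrt n\log n}{\sqrt d\,(\log n+\log N)^3}\right),\label{eq:H2}\\
\chi^2:=\sum_{s=1}^N\wopt_s\Big(1-\frac{u_s}{\wopt_s}\Big)^2&=O(1).\label{eq:H3}
\end{align}
Let $d_*=\max\{d,\log n\}$. For all large $n$, with probability $1-O(n^{-2})$, both $Y=\Xhat$ and $Y=\Xopt$ satisfy
\begin{equation}\label{eq:main}
\min_V\|Y-XV\|_{\tti}\le C_1\,r(\sopt)
\le2C_1d_*\left(\frac{\sopt}{\lambda^{1/2}}+\frac{\sopt^2n}{\lambda^{3/2}}\right),
\end{equation}
where $C_1$ depends only on the constant implicit in~\eqref{eq:H3}.
\end{theorem}

\begin{remark}[Comparison of hypotheses]\label{rem:hyp}
Theorem~3 of LLL assumes~\eqref{eq:H1} and~\eqref{eq:H2}, and in place of~\eqref{eq:H3} the stronger condition $\chi^2=O\big(N^{-1/2}\log n/\log(nN)\big)$. It also assumes that $K\sqrt d\log^2(nN)=o(\sqrt n)$ and that $N=O\big(n^{k-2}d^k\log^{4k}(nN)\big)$ for some positive integer $k$. We do not need these last two conditions.
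\end{remark}

\begin{remark}[Comparison of conclusions]
The proof in LLL arrives at the bound~\eqref{eq:LLLrate} with $\sigma=\sopt$. This follows from~\eqref{eq:main}, because $d_*\le d\log n$ and $\kappa(P)\ge1$. The statement in LLL displays instead
\begin{equation}\label{eq:printed}
\frac{Cd\,\sopt}{\lambda^{1/2}}+\frac{Cd\,\kappa(P)\,\sopt^2n}{\lambda^{3/2}}.
\end{equation}
This also follows from~\eqref{eq:main} when $d=\Omega(\log n)$. The next result shows that for smaller $d$, the factor $d_*$ in~\eqref{eq:main} cannot be reduced.
\end{remark}

\begin{proposition}\label{prop:log}
Let $N=1$, $d=o(\log n)$ and $X=n[e_1,\dots,e_d]$, where the $e_i$ are the standard basis vectors. Let the noise entries have density $e^{-|x|}/2$. Then all hypotheses of Theorem~3 of LLL hold and the bound~\eqref{eq:printed} is $O(d/n)$, but with probability tending to one,
\[
\min_V\|\Xhat-XV\|_{\tti}\ge\frac{\log n}{3n}.
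\]
\end{proposition}

\section{Summary and Discussion}
\label{sec:discussion}

The recovery guarantee for estimated weights reduces to a bound on one norm of the averaged noise, and that bound survives any relative change of size $N^{-1/2}$ in the weights. The shorter argument also allows more networks. For Gaussian noise with one variance per network, $u=\wopt$ and $K=32$. Condition~\eqref{eq:H2} then restricts $N$ to order $n/(d\log^4n)$, whereas Theorem~\ref{thm:estimated} permits order $n^2/(d^2\log^6n)$.

Like the theorems it reproves, our result concerns positive semidefinite $P$ and makes no assumption on the rows of $U$. When these rows are uniformly small, bounding the second-order term by its spectral norm is wasteful. It would be interesting to know whether the finer single-matrix bounds of \citet{LiuWangWang} extend to estimated weights as simply.

\appendix

\section{Sub-gamma random variables and nets}
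\label{apx:facts}

A centered random variable $Z$ is \emph{$(\nu,b)$-sub-gamma} if $\log\E e^{tZ}\le\nu t^2/(2(1-b|t|))$ whenever $b|t|<1$. It follows from the definition that $\E Z^2\le\nu$, and that if the $Z_k$ are independent and $(\nu_k,b_k)$-sub-gamma, then $\sum_ka_kZ_k$ is $(\sum_ka_k^2\nu_k,\ \max_k|a_k|b_k)$-sub-gamma. For $t>0$ and $p\ge1$,
\begin{equation}\label{eq:tail}
\Pr\big[\pm Z>\sqrt{2\nu t}+bt\big]\le e^{-t},
\qquad
\|Z\|_{L^p}\le Cp\sqrt{\nu+b^2};
\end{equation}
see \citet[Section~2.4]{BLM}.

We use the Marcinkiewicz--Zygmund inequality in the following form \citep[see, e.g.,][]{Rio}. For independent centered $Z_k\in L^p$ and $p\ge2$,
\begin{equation}\label{eq:MZ}
\Big\|\sum_kZ_k\Big\|_{L^p}^2\le Cp\sum_k\|Z_k\|_{L^p}^2.
\end{equation}

Finally, the unit sphere of $\R^k$ has a $1/4$-net with at most $9^k$ points, and every matrix satisfies $\|M\|\le2\max x^TMy$, where $x$ and $y$ range over $1/4$-nets of the relevant unit spheres \citep[Sections~4.2 and~4.4]{Vershynin}.

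\section{Proofs}
\label{apx:proofs}

Throughout this appendix, $\ell=\log n\ge1$.

\subsection{Proof of Lemma~\ref{lem:perturb} (Perturbation of the embedding)}

By Weyl's inequality, $A$ has $d$ eigenvalues that are at least $3\lambda/4$, and the others have magnitude at most $\lambda/4$. So $Y=\ASE(A,d)$ is defined, and $YY^T=T(A)$. Let $R=A-T(A)$. Since $R\,T(A)=0$ and $P=T(A)+R-E$, we have $RP=R(R-E)$. Using $U=PUS^{-1}$ and~\eqref{eq:weyl},
\begin{equation}\label{eq:RU}
\|RU\|=\|R(R-E)US^{-1}\|\le2\|E\|^2/\lambda.
\end{equation}

Put $F=(E-R)U$. Take a polar decomposition $U^TY=HV$, with $H$ symmetric positive semidefinite and $V$ orthogonal. Then
\[
YV^TH=YY^TU=US+F,\qquad H^2=S+U^TF,
\]
where the second equation is the first multiplied on the left by $U^T$. As $\|F\|\le2\|E\|\le\lambda/2$, the matrix $H$ is invertible and $\|H^{-1}\|\le\sqrt{2/\lambda}$. Substituting $S=H^2-U^TF$ into the first equation gives the identity
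\begin{equation}\label{eq:identity}
YV^T-X=U(H-S^{1/2})+(F-UU^TF)H^{-1}.
\end{equation}

The symmetric matrix $D=H-S^{1/2}$ satisfies $HD+DS^{1/2}=H^2-S=U^TF$. If $z$ is a unit eigenvector of $D$ whose eigenvalue has magnitude $\|D\|$, then
\[
\|U^TF\|\ge|z^T(HD+DS^{1/2})z|=\|D\|\,z^T(H+S^{1/2})z\ge\sqrt\lambda\,\|D\|.
\]
Hence~\eqref{eq:identity} yields
\[
\|Y-XV\|_{\tti}=\|YV^T-X\|_{\tti}
\le\frac{\sqrt2\,\|F\|_{\tti}+(1+\sqrt2)\,\|U^TF\|}{\sqrt\lambda}.
\]
To finish, insert $F=EU-RU$ and apply~\eqref{eq:RU}. \qed

\subsection{Proof of Lemma~\ref{lem:conc} (Concentration for fixed weights)}

Let $E=\sigma(w)^{-1}\sum_sw_sE^{(s)}$. Its entries on and above the diagonal are independent and $(1,1)$-sub-gamma. By~\eqref{eq:tail} with $t=6\ell$, the event $G=\{\max_{i,j}|E_{ij}|\le10\ell\}$ has probability at least $1-2n^{-4}$.

Fix $t>0$ and unit vectors $x,y\in\R^n$. We have $x^TEy=\sum_{i\le j}a_{ij}E_{ij}$, where $a_{ii}=x_iy_i$ and $a_{ij}=x_iy_j+x_jy_i$ for $i<j$, so that $\sum_{i\le j}a_{ij}^2\le2$. Split the sum at $\theta=\sqrt{\ell/t}$. The terms with $|a_{ij}|\le\theta$ add up to a $(2,\theta)$-sub-gamma variable, which is at most $2\sqrt t+\theta t\le3\sqrt{t\ell}$ with probability at least $1-e^{-t}$. The other terms have $|a_{ij}|\le a_{ij}^2/\theta$, so on $G$ they add up to at most $20\ell/\theta=20\sqrt{t\ell}$. Thus
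\[
\Pr\big[G\text{ and }x^TEy>23\sqrt{t\ell}\,\big]\le e^{-t}.
\]

Now let $Q_1,Q_2$ be fixed matrices whose columns are orthonormal, each with at most $k$ columns. Taking $t=5(k+\ell)$ and a union bound over two $1/4$-nets,
\[
\Pr\big[G\text{ and }\|Q_1^TEQ_2\|>46\sqrt{5(k+\ell)\ell}\,\big]\le81^ke^{-t}\le n^{-5}.
\]
Apply this with $k=d$ to the pairs $(e_1,U),\dots,(e_n,U)$ and $(U,U)$, and with $k=n$ to $(I,I)$. Since $\ell\le n$, we get $\|E\|_U\le46\sqrt{10\ell}$, except with probability at most $2n^{-4}+(n+2)n^{-5}\le4n^{-4}$. \qed

\subsection{Proof of Lemma~\ref{lem:variance} (Estimating the variances)}

Write $E=E^{(s)}$ and $R=A^{(s)}-T(A^{(s)})$. The first bound is Lemma~\ref{lem:conc} with all the weight on network $s$, and it implies $\|E\|^2\le C_0^2v_sn\ell$.

The matrix $R-E=P-T(A^{(s)})$ has rank at most $2d$. By~\eqref{eq:weyl}, both $R-E$ and $B=R+E$ have norm at most $2\|E\|$, and hence so does the diagonal part $\operatorname{diag}B$. The absolute trace of a matrix is at most its rank times its norm, so
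\[
|q(R)-q(E)|=\tfrac12\big|\operatorname{tr}\big[(R-E)(B+\operatorname{diag}B)\big]\big|
\le8d\|E\|^2\le Cv_sdn\ell.
\]
Next, \eqref{eq:tail} gives $\|E_{ij}^2-\E E_{ij}^2\|_{L^p}\le Cp^2v_s$, and then~\eqref{eq:MZ} gives $\|q(E)-\E\,q(E)\|_{L^p}\le Cv_snp^{5/2}$. By Markov's inequality with $p=4\ell$,
\[
|q(E)-\E\,q(E)|\le Cv_sn\ell^{5/2}
\]
except with probability at most $e^{-p}=n^{-4}$. Add the two displays and divide by $16n(n+1)$. \qed

\subsection{Proof of Theorem~\ref{thm:estimated} (Estimated weights)}

Condition~\eqref{eq:hyp} forces $N\le n^2$. Hence, with probability at least $1-(5N+4)n^{-4}\ge1-9n^{-2}$, the bounds of Lemma~\ref{lem:variance} hold for all $s$ and that of Lemma~\ref{lem:conc} holds for $w=u$. On this event, \eqref{eq:hyp} gives $|\rhohat_s/\tau_s-1|\le\delta$ for all $s$, where $\delta=1/(3\sqrt N)$. Therefore
\[
\frac{\what_s}{u_s}=\frac{\tau_s/\rhohat_s}{\sum_tu_t\,\tau_t/\rhohat_t}
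\in\left[\frac{1-\delta}{1+\delta},\ \frac{1+\delta}{1-\delta}\right],
\qquad\text{so}\qquad
|\what_s-u_s|\le3\delta u_s=\frac{u_s}{\sqrt N}.
\]
By the triangle inequality and Cauchy--Schwarz,
\begin{align*}
\Big\|\sum_s\what_sA^{(s)}-P\Big\|_U
&\le\Big\|\sum_su_sE^{(s)}\Big\|_U+\frac1{\sqrt N}\sum_su_s\|E^{(s)}\|_U\\
&\le C_0\sqrt\ell\,\Big(\sigma(u)+\frac1{\sqrt N}\sum_su_s\sqrt{v_s}\Big)
\le2C_0\,\sigma(u)\sqrt\ell.
\end{align*}
The result follows from~\eqref{eq:implication}. \qed

\subsection{Proof of Theorem~\ref{thm:main} (Matching the optimal weights)}

We verify~\eqref{eq:hyp} for large $n$. Since $v_s=\sopt^2/\wopt_s$,
\[
\sigma(u)^2=\sopt^2\sum_s\frac{u_s^2}{\wopt_s}=\sopt^2(1+\chi^2).
\]
By~\eqref{eq:H1} and~\eqref{eq:H3}, the first condition in~\eqref{eq:hyp} holds, and $r(\sigma(u))\le(1+\chi^2)\,r(\sopt)$.

Let $\Gamma=\sum_su_s/\wopt_s$, so that $\Gamma\ge\sum_su_s=1$. From $v_s^{-1}\le\tau_s^{-1}\le Kv_s^{-1}$ we get $u_s\ge\wopt_s/K$, and hence $N\le K\Gamma$. By~\eqref{eq:H2},
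\[
K\sqrt N\le K^{3/2}\Gamma^{1/2}\le K^2\Gamma=O\big(n/(d\ell^4)\big),
\]
which gives the second condition. Theorem~\ref{thm:estimated} now bounds the error of $\Xhat$, and Theorem~\ref{thm:fixed} with $w=\wopt$ bounds that of $\Xopt$. The last inequality in~\eqref{eq:main} holds because $d\le d_*$ and $\ell\le d_*$. \qed

\subsection{Proof of Proposition~\ref{prop:log} (The logarithm is necessary)}

The noise entries have moment generating function $(1-t^2)^{-1}$, so they are $(2,1)$-sub-gamma. Here $\sopt^2=3$, $K=48$, $\lambda=n^2$, $\kappa(P)=1$ and $\what_1=u_1=\wopt_1=1$. All conditions in Remark~\ref{rem:hyp} therefore hold, with $k=2$, and~\eqref{eq:printed} is $O(d/n)$.

Write $A=A^{(1)}$, $E=A-P$ and $R=A-T(A)$. With probability tending to one, $\|E\|^2\le Cn\ell$ by Lemma~\ref{lem:conc}, and some $i>d$ has $|E_{i1}|>\ell/2$; the latter event fails with probability $(1-n^{-1/2})^{n-d}$. Since $e_1$ is a column of $U$, \eqref{eq:RU} gives $|R_{i1}|\le C\ell/n$. The rows of $\Xhat$ satisfy $\langle\Xhat_i,\Xhat_1\rangle=E_{i1}-R_{i1}$ and $\|\Xhat_1\|^2\le\|A\|\le2n^2$. Thus, for large $n$,
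\[
\|\Xhat_i\|\ge\frac{\ell/2-C\ell/n}{\sqrt2\,n}\ge\frac{\ell}{3n},
\]
while row $i$ of $XV$ is zero for every $V$. \qed

\end{document}
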